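\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\widetilde{\Sigma}_g}

\title[Strict domination and one-vertex triangulations]{Strict domination of surface group representations and one-vertex triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

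\begin{abstract}
Gu\'eritaud, Kassel and Wolff proved that every non-Fuchsian representation of a closed surface group into $\PSL$ is strictly dominated by a Fuchsian one, and that every Fuchsian representation strictly dominates representations of all nonextremal Euler classes. The first statement is also due to Deroin and Tholozan. We give a short elementary proof of both statements. We resize the triangles of a one-vertex triangulation by an explicit formula, and choose the parameter by the intermediate value theorem. The contracting maps that result are piecewise projective.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected, oriented surface $\Sigma_g$ of genus $g\geq 2$, and write $\Gamma_g=\pi_1(\Sigma_g)$. By a \emph{representation} we mean a homomorphism from $\Gamma_g$ to $\PSL$, the group of orientation-preserving isometries of the hyperbolic plane~$\HH^2$. It is \emph{Fuchsian} if it is injective with discrete image or, equivalently, if it is the holonomy of a hyperbolic structure on $\Sigma_g$ for one of the two orientations. Each representation $\rho$ has an Euler class $\eu(\rho)\in\Z$, which equals $\pm(2g-2)$ when $\rho$ is Fuchsian.

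\subsection{Strict domination}

Let $\lambda(h)=\inf_{x\in\HH^2}d(x,h\cdot x)$ denote the translation length of an isometry~$h$. A Fuchsian representation $j$ \emph{strictly dominates} a representation $\rho$ if
\[
\sup_{\gamma\in\Gamma_g\smallsetminus\{1\}}\ \frac{\lambda(\rho(\gamma))}{\lambda(j(\gamma))}<1 .
\]
Call a map a \emph{contraction} if it is $C$-Lipschitz for some $C<1$. If a contraction $f:\HH^2\to\HH^2$ is \emph{$(j,\rho)$-equivariant}, meaning that $f\circ j(\gamma)=\rho(\gamma)\circ f$ for all~$\gamma$, then $j$ strictly dominates~$\rho$. Indeed, for all $x\in\HH^2$,
\[
\lambda(\rho(\gamma))\leq d\big(f(x),f(j(\gamma)\cdot x)\big)\leq C\,d(x,j(\gamma)\cdot x).
\]
We give a new proof of the following theorem of Gu\'eritaud, Kassel and Wolff \cite[Th.\,1.1]{GKW}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every non-Fuchsian representation $\rho$ is strictly dominated by some Fuchsian representation~$j$.
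\item For every integer $k$ with $|k|<2g-2$, every Fuchsian representation $j$ strictly dominates some non-Fuchsian representation $\rho$ with $\eu(\rho)=k$.
\end{enumerate}
In both cases the domination is realized by a $(j,\rho)$-equivariant contraction.
\end{theorem}

The proof in \cite{GKW} uses the pants decompositions of Gallo--Kapovich--Marden \cite{GKM}, folded hyperbolic structures, strip deformations, and the theory of maximally stretched laminations \cite{GK}. Deroin and Tholozan \cite{DT} obtained (1) independently, from equivariant harmonic maps and the Hitchin--Wolf parametrization of Teichm\"uller space. Martin-Baillon \cite{MB} later proved (1) by building a cone surface from a discrete harmonic map, uniformizing it, and applying the Ahlfors--Schwarz lemma. The last two papers allow more general negatively curved targets, which we do not consider. Statement (2) can also be deduced from the Ahlfors--Schwarz lemma and the McOwen--Troyanov existence theorem for conformal metrics with prescribed cone angles \cite{McO,Tro}.

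The proof below needs no differential equation, uniformization or lamination. In particular, we neither use nor reprove the folding theorem of \cite{GKW}. Apart from basic hyperbolic geometry, the tools are Brouwer's fixed point theorem in a disk for~(1), and the Delaunay tessellation and the integral formula for the Euler class for~(2).

\subsection{Triangulations of small area}

Let $\TT$ be a triangulation of $\Sigma_g$ with a single vertex; it has $4g-2$ faces. Given a representation $\rho$ and a point $p\in\HH^2$, send the vertices of the lifted triangulation equivariantly to the orbit of~$p$. Each face of $\TT$ then determines a hyperbolic triangle, possibly degenerate. Let $\A_\rho(p)$ be the sum of the \emph{unsigned} areas of these $4g-2$ triangles. The hypothesis that $\rho$ is non-Fuchsian enters only through the following statement.

\begin{proposition}\label{prop:area}
If $\rho$ is non-Fuchsian, then $\A_\rho(p)<(4g-4)\pi$ for some $p\in\HH^2$.
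\end{proposition}

This step is close to \cite{MB}. We borrow from that paper the idea of using a one-vertex triangulation whose vertex is a barycenter of its neighbors, so that the total angle around it is at least $2\pi$. Proposition~\ref{prop:area} is a strict form of this angle inequality. The main difference with \cite{MB} lies in the next step, where an explicit deformation replaces uniformization.

\subsection{Idea of the proof of Theorem~\ref{thm:main}}

Gluing $4g-2$ hyperbolic triangles of total area $\A$ in the pattern of $\TT$ produces a surface with one cone point, of angle $(4g-2)\pi-\A$. So there is only one number to adjust.

For (1), start from the triangles of Proposition~\ref{prop:area} and replace each edge length $\ell$ by the length $\ell_t$ defined by
\begin{equation}\label{eqn:inflate}
\cosh\ell_t=\frac{\cosh\ell}{1-t},\qquad 0\leq t<1 .
\end{equation}
As $t\to1$, the total area tends to $(4g-2)\pi$. On the way it takes the value $(4g-4)\pi$, and at that moment the glued surface is smooth. Its holonomy is~$j$.

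For (2), start from a Delaunay triangulation of $j(\Gamma_g)\backslash\HH^2$ and set instead
\begin{equation}\label{eqn:deflate}
\cosh\ell_t=(1-t)\cosh\ell+t,\qquad 0\leq t<1 .
\end{equation}
Now the total area goes from $(4g-4)\pi$ to~$0$. When it equals $2\pi k$, the cone angle is a multiple of $2\pi$, and we get a holonomy $\rho$ of Euler class~$k$.

In both cases the natural projective map from each large triangle to the corresponding small one is a contraction, by one inequality between quadratic forms (Lemma~\ref{lem:contract}). That lemma is a version of the classical contraction property of Hilbert metrics \cite{Bir}. The rule \eqref{eqn:deflate} multiplies $\sinh(\ell/2)$ by a constant, so it is an instance of the discrete conformal scaling of Bobenko--Pinkall--Springborn \cite{BPS}, which is combined with Delaunay triangulations in \cite{GGLSW}.

\subsection{An application to compact anti-de Sitter $3$-manifolds}

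A pair $(j,\rho)$ makes $\Gamma_g$ act on the anti-de Sitter space $\PSL$ by $\gamma\cdot h=j(\gamma)h\rho(\gamma)^{-1}$. Suppose $j$ is Fuchsian. Salein \cite{Sal} showed that this action is properly discontinuous if there is a $(j,\rho)$-equivariant contraction, and Kassel \cite{Kas} proved the converse. The quotient is then a compact anti-de Sitter $3$-manifold. As noted in \cite{GKW}, Theorem~\ref{thm:main} therefore shows that every non-Fuchsian $\rho$ occurs in such a pair, and that every Fuchsian $j$ occurs with every nonextremal value of $\eu(\rho)$. Tholozan \cite{Tho} has since determined the topology of the space of these pairs.

\subsection{Organization of the paper}

Section~\ref{sec:reminders} sets up notation for triangles and triangulations and contains the contraction lemma. We prove Proposition~\ref{prop:area} in Section~\ref{sec:area} and Theorem~\ref{thm:main} in Section~\ref{sec:resize}.

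\section{Reminders and useful facts}\label{sec:reminders}

\subsection{Triangles and their Gram forms}

Equip $\R^3$ with the bilinear form $\langle\cdot,\cdot\rangle$ of signature $(+,-,-)$, and set $q(v)=\langle v,v\rangle$. We view $\HH^2$ as the upper sheet of the hyperboloid $\{q=1\}$, so that $\PSL$ acts linearly and $\cosh d(v,v')=\langle v,v'\rangle$.

A \emph{triangle} is a triple $T=(v_1,v_2,v_3)$ of points of $\HH^2$, not necessarily distinct; we also write $T$ for their convex hull. It is \emph{flat} if the three points lie on a geodesic. Its \emph{Gram form} is the quadratic form on $\R^3$ given by
\[
Q_T(x)=q(x_1v_1+x_2v_2+x_3v_3)=\sum_{m,n}\cosh d(v_m,v_n)\,x_mx_n .
\]
On the simplex $\Delta=\{x\in\R_{\geq0}^3 : x_1+x_2+x_3=1\}$ we have $Q_T\geq1$, and we parametrize $T$ by
\[
\sigma_T:\Delta\longrightarrow\HH^2,\qquad \sigma_T(x)=\frac{x_1v_1+x_2v_2+x_3v_3}{\sqrt{Q_T(x)}} .
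\]
This is a diffeomorphism onto $T$ when $T$ is not flat. It is compatible with isometries and with relabeling the vertices, and its restriction to a side of $\Delta$ depends only on the two corresponding vertices.

If $a,b,c$ are the hyperbolic cosines of the side lengths of~$T$, then $\area(T)\in[0,\pi)$ is given by the classical formula
\begin{equation}\label{eqn:area}
\tan\frac{\area(T)}{2}=\frac{\sqrt{1-a^2-b^2-c^2+2abc}}{1+a+b+c}.
\end{equation}
In particular, the area is a continuous function of the side lengths, including at flat triangles.

\begin{definition}
We write $T\succ T'$ if $T$ is not flat and if, for some $\kappa>0$, the form $Q_{T'}-\kappa Q_T$ is nonnegative on $\R^3$ and positive on~$\Delta$.
\end{definition}

\begin{lemma}\label{lem:contract}
If $T\succ T'$, then $\sigma_{T'}\circ\sigma_T^{-1}:T\to\HH^2$ is a contraction.
\end{lemma}

\begin{proof}
At a point $v$ with $q(v)>0$, the differential of $v\mapsto v/\sqrt{q(v)}$ sends a vector $w$ to a tangent vector of squared length
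\[
\frac{1}{q(v)}\Big(\frac{\langle v,w\rangle^2}{q(v)}-q(w)\Big)=\frac{1}{q(v)}\,\max_{r\in\R}\big(-q(w+rv)\big).
\]
Hence, for any triangle~$T$, flat or not, any $x\in\Delta$, and any $y$ tangent to~$\Delta$,
\[
\|d_x\sigma_T(y)\|^2=\frac{1}{Q_T(x)}\,\max_{r\in\R}\big(-Q_T(y+rx)\big).
\]
Since $-Q_{T'}\leq-\kappa Q_T$ on $\R^3$, we obtain
\[
\|d_x\sigma_{T'}(y)\|^2\leq\frac{\kappa Q_T(x)}{Q_{T'}(x)}\,\|d_x\sigma_T(y)\|^2 .
\]
The ratio $\kappa Q_T/Q_{T'}$ is continuous and less than $1$ on the compact set~$\Delta$, so its maximum is less than~$1$. As $T$ is convex, the lemma follows.
\end{proof}

\subsection{One-vertex triangulations and straight maps}

A \emph{one-vertex triangulation} $\TT$ is a description of $\Sigma_g$ as a union of finitely many copies of~$\Delta$, the \emph{faces}, whose sides are glued in pairs by affine maps so that all vertices become one point. For example, one may cut the standard $4g$-gon along the diagonals issuing from one corner. By Euler's formula there are $4g-2$ faces. Each edge borders two \emph{distinct} faces: if two sides of one face were glued together, then, $\Sigma_g$ being oriented, the corner between them would be the only corner at the vertex.

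Lift $\TT$ to the universal cover $\St$ and fix a vertex~$o$. The group $\Gamma_g$ acts freely and transitively on the vertices. For a representation $\rho$ and a point $p\in\HH^2$, the \emph{straight map}
\[
F_{\rho,p}:\St\longrightarrow\HH^2
\]
sends $\gamma\cdot o$ to $\rho(\gamma)\cdot p$, and is equal on each face to $\sigma_T$, where $T$ is the triple of images of its vertices. It is continuous and $\rho$-equivariant. A face $\tau$ of $\TT$ thus determines, up to isometry, a triangle $T^\tau_{\rho,p}$, and $\A_\rho(p)=\sum_\tau\area(T^\tau_{\rho,p})$.

\begin{corollary}\label{cor:contract}
Suppose that $F_{j,p}$ is a homeomorphism onto $\HH^2$ and that $T^\tau_{j,p}\succ T^\tau_{\rho,p'}$ for every face~$\tau$. Then $F_{\rho,p'}\circ F_{j,p}^{-1}$ is a $(j,\rho)$-equivariant contraction.
\end{corollary}

\begin{proof}
The images of the faces under $F_{j,p}$ form a locally finite tiling of~$\HH^2$ with finitely many $j(\Gamma_g)$-orbits of tiles. By Lemma~\ref{lem:contract} and equivariance, there is $C<1$ such that the map is $C$-Lipschitz on every tile. Any geodesic segment splits into finitely many subsegments, each lying in a tile, so the map is $C$-Lipschitz on~$\HH^2$.
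\end{proof}

\subsection{Cone metrics and the Euler class}

Let $\omega$ be the area form of~$\HH^2$. For any continuous, piecewise smooth, $\rho$-equivariant map $F:\St\to\HH^2$, the form $F^*\omega$ descends to $\Sigma_g$, and
\begin{equation}\label{eqn:euler}
\eu(\rho)=\frac{1}{2\pi}\int_{\Sigma_g}F^*\omega
\end{equation}
(see e.g.\ \cite[\S\,3]{BIW}; our sign convention is that of \cite{GKW}). Conjugating $\rho$ by an orientation-reversing isometry changes the sign of $\eu(\rho)$.

Suppose that each edge of $\TT$ is given a length, in such a way that the three lengths around any face $\tau$ are the side lengths of a nonflat triangle~$T^\tau$. Pull back the metric of $T^\tau$ to $\tau$ by $\sigma_{T^\tau}$. These metrics agree along the edges, and define a hyperbolic metric on $\Sigma_g$ with one cone point. A \emph{developing map} is a continuous map $\St\to\HH^2$ that is an orientation-preserving isometric embedding on each face.

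\begin{lemma}\label{lem:glue}
Suppose that $\sum_\tau\area(T^\tau)=2\pi k$ with $k\in\Z$. Then a developing map exists. Any developing map is a straight map $F_{h,p}$, for a unique representation~$h$, and $\eu(h)=k$. If $k=2g-2$, then $F_{h,p}$ is a homeomorphism onto $\HH^2$ and $h$ is Fuchsian.
\end{lemma}

\begin{proof}
The angles of $T^\tau$ add up to $\pi-\area(T^\tau)$, so the cone angle is
\[
(4g-2)\pi-2\pi k=2\pi(2g-1-k).
\]
Place one face of $\St$ in~$\HH^2$, then its neighbors, and so on. After a full turn around a vertex, a face comes back rotated by the cone angle, hence to its initial position. Since $\St$ is simply connected, we obtain a developing map~$D$, unique up to postcomposition by $\PSL$. By uniqueness, $D\circ\gamma=h(\gamma)\circ D$ for a unique representation~$h$. By construction $D=F_{h,D(o)}$, and \eqref{eqn:euler} gives $\eu(h)=k$. If $k=2g-2$, the cone angle is $2\pi$. The metric is then a smooth hyperbolic metric on a closed surface, so $D$ is an isometry and $h$ is Fuchsian.
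\end{proof}

\subsection{Delaunay triangulations}\label{subsec:delaunay}

We use the following classical fact (see \cite{NP}, or the main theorem of \cite{DeB}). \emph{If $j$ is Fuchsian and $p\in\HH^2$, then $\HH^2$ has a locally finite, $j(\Gamma_g)$-invariant, edge-to-edge tiling by compact convex polygons, with vertex set $j(\Gamma_g)\cdot p$, such that each polygon is inscribed in a circle.} This is the Delaunay tessellation, dual to the tiling by Dirichlet domains.

Since $\Gamma_g$ is torsion-free, no nontrivial element preserves a polygon or an edge. We may therefore cut the polygons along diagonals into triangles~$T$, in an invariant way, and parametrize each one by~$\sigma_T$. Passing to the quotient $j(\Gamma_g)\backslash\HH^2\simeq\Sigma_g$, we get a one-vertex triangulation for which $F_{j,p}$ is a homeomorphism onto~$\HH^2$ and each $T^\tau_{j,p}$ is a nonflat triangle inscribed in a circle.

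\section{Triangulations of small area}\label{sec:area}

This section contains the proof of Proposition~\ref{prop:area}. Fix a one-vertex triangulation $\TT$ and a representation~$\rho$. Let $\gamma_1\cdot o,\dots,\gamma_N\cdot o$ be the endpoints of the edges issuing from~$o$, in counterclockwise order, with indices taken modulo~$N$. For $p\in\HH^2$, set $p_n=\rho(\gamma_n)\cdot p$. The $N$ corners at $o$ correspond bijectively to the corners of the faces of~$\TT$, and the face containing the $n$-th corner is sent by $F_{\rho,p}$ to the triangle $(p,p_n,p_{n+1})$.

\subsection{Balanced points}

We call $p\in\HH^2$ \emph{balanced} if the vector $p_1+\dots+p_N\in\R^3$ is a multiple of~$p$.

\begin{lemma}\label{lem:balanced}
Either there is a balanced point, or the $\rho(\gamma_n)$ have a common fixed point in $\partial_\infty\HH^2$.
\end{lemma}

\begin{proof}
The linear map $M=\sum_n\rho(\gamma_n)$ sends the convex cone of nonzero, future-pointing vectors with $q\geq0$ into itself. It thus induces a continuous self-map of the closed disk $\HH^2\cup\partial_\infty\HH^2$. By Brouwer's theorem, $M$ has an eigenvector $v$ in this cone. If $q(v)>0$, then $v/\sqrt{q(v)}$ is balanced. If $q(v)=0$, then
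\[
0=\langle v,Mv\rangle=\sum_n\langle v,\rho(\gamma_n)\cdot v\rangle .
\]
Each term is nonnegative, and vanishes only if $\rho(\gamma_n)\cdot v$ is a multiple of~$v$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:area}}

Suppose first that the $\rho(\gamma_n)$ have a common fixed point at infinity. In a suitable upper half-plane model they are maps $z\mapsto a_nz+b_n$ with $a_n>0$. Take $p=iy$. The isometry $z\mapsto z/y$ sends $(p,p_n,p_{n+1})$ to
\[
\big(i,\ a_ni+b_n/y,\ a_{n+1}i+b_{n+1}/y\big),
\]
which tends to a flat triangle as $y\to+\infty$. Thus $\A_\rho(p)\to0$, and we are done.

By Lemma~\ref{lem:balanced}, it remains to consider a balanced point~$p$. We assume that $\A_\rho(p)\geq(4g-4)\pi$ and prove that $\rho$ is Fuchsian.

Call a face $\tau$ flat if $T^\tau_{\rho,p}$ is. Every triangle has area less than~$\pi$, so at most one of the $4g-2$ faces is flat. Each edge borders two distinct faces, so all the lengths $\ell_n=d(p,p_n)$ are positive. Write $p_n=(\cosh\ell_n)\,p+(\sinh\ell_n)\,u_n$, where $u_n$ is a unit tangent vector at~$p$. Since $p$ is balanced,
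\begin{equation}\label{eqn:balance}
\sum_n(\sinh\ell_n)\,u_n=0 .
\end{equation}
Let $\alpha_n\in(-\pi,\pi]$ be the oriented angle from $u_n$ to $u_{n+1}$. The $|\alpha_n|$ are the angles of the triangles $T^\tau_{\rho,p}$, so
\[
\sum_n\alpha_n\in2\pi\Z\qquad\text{and}\qquad\sum_n|\alpha_n|=(4g-2)\pi-\A_\rho(p)\leq2\pi .
\]

If $\sum_n\alpha_n=0$, then the positive $\alpha_n$ add up to at most $\pi$, and the negative ones to at least $-\pi$. The partial sums $\alpha_1+\dots+\alpha_n$ therefore lie in an interval of length~$\pi$, and the $u_n$ lie in a closed half-plane. By \eqref{eqn:balance} they all lie on its boundary line. Then all faces are flat, a contradiction.

Hence $|\sum_n\alpha_n|=\sum_n|\alpha_n|=2\pi$. This shows that $\A_\rho(p)=(4g-4)\pi$ and that the nonzero $\alpha_n$ all have the same sign. After conjugating by an orientation-reversing isometry if necessary, $F_{\rho,p}$ preserves the orientation of every nonflat face.

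If there is a flat face, we remove it as follows. A lift of it is sent to a triangle $(v,m,v')$ with $m$ strictly between $v$ and~$v'$. The face across the side $vv'$ is a different face of~$\TT$, so it is sent to a nonflat triangle $(v,v',w)$. Replace the edge between these two faces by the other diagonal of the quadrilateral that they form. This gives a new one-vertex triangulation, whose two new faces are sent to the two pieces $(v,m,w)$ and $(m,v',w)$ of $(v,v',w)$. These are nonflat and positively oriented, and the total area has not changed.

We may thus assume that no face is flat. Then $F_{\rho,p}$ is a developing map for the metric obtained by gluing the triangles $T^\tau_{\rho,p}$, whose total area is $2\pi(2g-2)$. By Lemma~\ref{lem:glue}, $\rho$ is Fuchsian.\qed

\begin{remark}
By \eqref{eqn:euler} we have $2\pi|\eu(\rho)|\leq\A_\rho(p)$, so Proposition~\ref{prop:area} gives $|\eu(\rho)|<2g-2$ for every non-Fuchsian~$\rho$. The Milnor--Wood inequality for $\PSL$ and Goldman's characterization of Fuchsian representations \cite{Gol} thus follow from the argument, which uses neither.
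\end{remark}

\section{Resizing the triangles}\label{sec:resize}

We now prove the two parts of Theorem~\ref{thm:main}. Each part consists of a lemma about a single triangle, followed by the intermediate value theorem.

\subsection{Dominating a given representation}

\begin{lemma}\label{lem:inflate}
Let $T$ be any triangle, possibly flat. For $t\in[0,1)$ there is a triangle $T_t$ whose side lengths are obtained from those of $T$ by \eqref{eqn:inflate}. It satisfies $T_t\succ T$ for $t>0$, and $\area(T_t)\to\pi$ as $t\to1$.
\end{lemma}

\begin{proof}
Set $T_0=T=(v_1,v_2,v_3)$, and let $t>0$. View $\HH^5$ as the upper sheet of the unit hyperboloid of the form $q(v)-|y|^2$ on $\R^3\oplus\R^3$, where $|\cdot|$ is the Euclidean norm. Let $(e_1,e_2,e_3)$ be an orthonormal basis of the second factor. The three points
\[
\frac{(v_n,\sqrt{t}\,e_n)}{\sqrt{1-t}}\in\HH^5,\qquad n=1,2,3,
\]
are linearly independent. They therefore form a nonflat triangle $T_t$ in a totally geodesic plane, which we identify with~$\HH^2$. The product of the $m$-th and $n$-th points is $\langle v_m,v_n\rangle/(1-t)$ for $m\neq n$, which is \eqref{eqn:inflate}. Moreover,
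\[
Q_T(x)-(1-t)\,Q_{T_t}(x)=t\,(x_1^2+x_2^2+x_3^2),
\]
so $T_t\succ T$. Finally, apply \eqref{eqn:area} to~$T_t$. As $t\to1$, the numerator has order $(1-t)^{-3/2}$ and the denominator has order $(1-t)^{-1}$, so $\area(T_t)\to\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(1)]
Fix a one-vertex triangulation, let $p$ be given by Proposition~\ref{prop:area}, and apply Lemma~\ref{lem:inflate} to each $T^\tau:=T^\tau_{\rho,p}$. The total area $\sum_\tau\area(T^\tau_t)$ is continuous in $t\in[0,1)$. It is less than $(4g-4)\pi$ at $t=0$ and tends to $(4g-2)\pi$ as $t\to1$. Choose $t\in(0,1)$ for which it equals $(4g-4)\pi$.

The triangles $T^\tau_t$ are not flat, and their sides match because the new length of an edge depends only on its old length. Lemma~\ref{lem:glue} provides a Fuchsian representation $j$ and a straight homeomorphism $F_{j,p'}$ whose triangles are the~$T^\tau_t$. Since $T^\tau_t\succ T^\tau$, Corollary~\ref{cor:contract} shows that $F_{\rho,p}\circ F_{j,p'}^{-1}$ is a $(j,\rho)$-equivariant contraction.
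\end{proof}

\subsection{Shrinking a given surface}

\begin{lemma}\label{lem:deflate}
Let $T$ be a nonflat triangle inscribed in a circle. For $t\in[0,1)$ there is a nonflat triangle $T_t$ whose side lengths are obtained from those of $T$ by \eqref{eqn:deflate}. It satisfies $T\succ T_t$ for $t>0$, and $\area(T_t)\to0$ as $t\to1$.
\end{lemma}

\begin{proof}
After moving the center of the circle to $(1,0,0)$, the vertices of $T$ are $v_n=(\sqrt{1+r^2},\,ru_n)$, where $r>0$ and $u_1,u_2,u_3$ are distinct unit vectors of the Euclidean plane. Then
\[
\cosh d(v_m,v_n)-1=r^2\,(1-u_m\cdot u_n).
\]
Define $T_t$ by replacing $r$ with $r\sqrt{1-t}$. This multiplies the right-hand side by $1-t$, which is \eqref{eqn:deflate}. The vertices of $T_t$ are three distinct points of a circle, so $T_t$ is not flat, and the circle shrinks to a point as $t\to1$. Finally,
\[
Q_{T_t}(x)-(1-t)\,Q_T(x)=t\,(x_1+x_2+x_3)^2,
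\]
so $T\succ T_t$ for $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(2)]
For $k=0$, take the trivial representation and a constant map. Conjugating $\rho$ by an isometry does not affect the existence of an equivariant contraction, so we may assume that $0<k<2g-2$.

Take the Delaunay triangulation of Section~\ref{subsec:delaunay}, and apply Lemma~\ref{lem:deflate} to each $T^\tau:=T^\tau_{j,p}$. The total area $\sum_\tau\area(T^\tau_t)$ is continuous in $t\in[0,1)$. At $t=0$ it is the area $(4g-4)\pi$ of $j(\Gamma_g)\backslash\HH^2$, and it tends to $0$ as $t\to1$. Choose $t\in(0,1)$ for which it equals $2\pi k$.

Again the sides of the $T^\tau_t$ match. Lemma~\ref{lem:glue} provides a representation $\rho$ with $\eu(\rho)=k$, which is therefore non-Fuchsian, and a straight map $F_{\rho,p'}$ whose triangles are the~$T^\tau_t$. Since $T^\tau\succ T^\tau_t$, Corollary~\ref{cor:contract} shows that $F_{\rho,p'}\circ F_{j,p}^{-1}$ is a $(j,\rho)$-equivariant contraction.
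\end{proof}

\begin{thebibliography}{GGLSW}

\bibitem[Bir]{Bir}
G.~Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem[BPS]{BPS}
A.~Bobenko, U.~Pinkall, B.~Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015), 2155--2215.

\bibitem[BIW]{BIW}
M.~Burger, A.~Iozzi, A.~Wienhard, \emph{Higher Teichm\"uller spaces: from $\mathrm{SL}(2,\R)$ to other Lie groups}, in Handbook of Teichm\"uller theory, Vol.~IV, Eur. Math. Soc., 2014; arXiv:1004.2894.

\bibitem[DeB]{DeB}
J.~DeBlois, \emph{The Delaunay tessellation in hyperbolic space}, Math. Proc. Cambridge Philos. Soc. 164 (2018), 15--46; arXiv:1308.4899.

\bibitem[DT]{DT}
B.~Deroin, N.~Tholozan, \emph{Dominating surface group representations by Fuchsian ones}, Int. Math. Res. Not. 2016, no.~13, 4145--4166.

\bibitem[GKM]{GKM}
D.~Gallo, M.~Kapovich, A.~Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. 151 (2000), 625--704.

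\bibitem[Gol]{Gol}
W.~M.~Goldman, \emph{Topological components of spaces of representations}, Invent. Math. 93 (1988), 557--607.

\bibitem[GGLSW]{GGLSW}
X.~Gu, R.~Guo, F.~Luo, J.~Sun, T.~Wu, \emph{A discrete uniformization theorem for polyhedral surfaces II}, J. Differential Geom. 109 (2018), 431--466.

\bibitem[GK]{GK}
F.~Gu\'eritaud, F.~Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017), 693--840.

\bibitem[GKW]{GKW}
F.~Gu\'eritaud, F.~Kassel, M.~Wolff, \emph{Compact anti-de Sitter $3$-manifolds and folded hyperbolic structures on surfaces}, Pacific J. Math. 275 (2015), 325--359; arXiv:1311.2804.

\bibitem[Kas]{Kas}
F.~Kassel, \emph{Quotients compacts d'espaces homog\`enes r\'eels ou $p$-adiques}, PhD thesis, Universit\'e Paris-Sud 11, 2009.

\bibitem[MB]{MB}
F.~Martin-Baillon, \emph{Dominating $\mathrm{CAT}(-1)$ surface group representations by Fuchsian ones}, arXiv:2011.03954.

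\bibitem[McO]{McO}
R.~McOwen, \emph{Point singularities and conformal metrics on Riemann surfaces}, Proc. Amer. Math. Soc. 103 (1988), 222--224.

\bibitem[NP]{NP}
M.~N\"a\"at\"anen, R.~C.~Penner, \emph{The convex hull construction for compact surfaces and the Dirichlet polygon}, Bull. London Math. Soc. 23 (1991), 568--574.

\bibitem[Sal]{Sal}
F.~Salein, \emph{Vari\'et\'es anti-de Sitter de dimension $3$ exotiques}, Ann. Inst. Fourier 50 (2000), 257--284.

\bibitem[Tho]{Tho}
N.~Tholozan, \emph{Dominating surface group representations and deforming closed anti-de Sitter $3$-manifolds}, Geom. Topol. 21 (2017), 193--214.

\bibitem[Tro]{Tro}
M.~Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991), 793--821.

\end{thebibliography}

\end{document}
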